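# The Broad Histogram Method Without Uniform Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The broad histogram method is known to be correct when every energy level is sampled uniformly. We remove this requirement for the temperature and the entropy per spin of short-range lattice models in $d\ge2$ dimensions. A run of $t$ sweeps on $N$ spins, from any state and with any energy-dependent weights of bounded slope, gives the inverse temperature of the visited levels with root mean square error $O\big((\ln t)^{-1/(2d-2)}+N^{-1/(2d+4)}\big)$. The entropy per spin follows, to any fixed accuracy, from $O(N)$ spin updates. The exponent of $\ln t$ is optimal.

**Key words**: microcanonical averages; multicanonical sampling; metastability; error bounds.

In their reply [1] to Kastner and Promberger [2], Lima, Penna and de Oliveira defend three claims about the broad histogram method (BHM) [3,4]. It has no systematic deviations, it can analyse the samples of a multicanonical run [5], and it asks only one thing of the dynamics: uniform sampling inside each energy level. That requirement is hard to meet, and at a first-order transition or in a spin glass one can seldom tell whether it has been met. We give three results on what remains when it is dropped. First, the error of the BHM temperature obeys a bound that **does not grow with the system size**, whatever the equilibration time. Second, BHM finds the entropy per spin in linear time. Third, the bound is sharp: systematic deviations of that size do occur. These results concern the temperature and the entropy per spin, not the relative error of the degeneracy itself.

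### *First result*

Consider $N=L^d$ spins with $q$ values each, on a periodic lattice with $d\ge2$. The energy $E(x)=\sum_i e_i(x)$ of a state $x$ is an integer. Each term satisfies $|e_i|\le J$ and depends only on the spins within sup-distance $r$ of $i$. Translation invariance is not assumed.

Let $\Lambda_i$ be the cube of radius $2r$ around $i$. We assume that each $\Lambda_i$ has two configurations, called *off* and *on*, which differ only at $i$, the second having one more unit of energy. In suitable units the Ising, Potts and $\pm J$ spin glass models are of this kind.

Let $g(E)$ be the degeneracy and $S=\ln g$. Let $U(x)$ and $D(x)$ count the single-spin changes that raise and lower the energy by one unit. BHM rests on the identity $g(E)\langle U\rangle_E=g(E+1)\langle D\rangle_{E+1}$ for uniform averages over levels [4].

Write $Z(b)=\sum_xe^{-bE(x)}$, let $\mu_b$ be the canonical distribution, and put
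$$\Phi(E)=\inf_b\,[\ln Z(b)+bE].$$
Then $S\le\Phi\le N\ln q$. Between the extreme energies the infimum is attained at the equilibrium inverse temperature $\beta(E)=\Phi'(E)$, which decreases with $E$. Fix $B>0$, and let $\mathcal I$ be the range of integers $E$ with $|\beta(E)|\le B$. It may contain critical points and coexistence intervals.

Write $x\sim x'$ when two states differ at one site. A Markov chain $X_0,X_1,\dots$ with transition matrix $P$ is *admissible* if

* it is reversible for $\pi(x)\propto e^{-W(E(x))}$, where $|W(E+1)-W(E)|\le B+1$ for all integers $E$;
* $P(x,x')\ge p/N$ whenever $x\sim x'$, for a constant $p>0$.

This includes Metropolis and heat-bath updates with canonical weights, or with multicanonical weights of bounded slope. **The weights need not be accurate.** Below, $C$, $c$ and the constants in $O(\cdot)$ depend only on $d,q,r,J,B,p$, and $N$ exceeds such a constant.

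After $T=tN$ steps, that is $t$ sweeps, let $V(E)$ be the number of visits to level $E$. Let $\bar U(E)$ and $\bar D(E)$ be the averages over these visits. The BHM inverse temperature is
$$\hat\beta(E)=\ln\frac{\bar U(E)}{\bar D(E)},$$
cut off at $\pm B$, and set to zero if undefined. Apart from the cut-off and the single boundary term $\ln[\bar D(E_1)/\bar D(E_2)]$, the usual BHM estimate of $S(E_2)-S(E_1)$ is $\sum_{E_1\le E<E_2}\hat\beta(E)$.

**Theorem 1.** *Take any admissible chain and any initial state, and put*
$$\varepsilon=(\ln t)^{-1/(d-1)}+N^{-1/(d+2)}.$$
*With probability at least $1-e^{-N}$, for all $T=tN\ge2N$ simultaneously,*
$$\sum_{E\in\mathcal I}\frac{V(E)}{T}\,\big[\hat\beta(E)-\beta(E)\big]^2\le C\varepsilon. \tag{1}$$
*On the same event, suppose that $E_1$ and $E_2=E_1+w$ lie in $\mathcal I$, and that $V(E)\ge\kappa T/w$ for $E_1\le E<E_2$, with $\kappa>0$. Then*
$$\Big|\sum_{E_1\le E<E_2}\hat\beta(E)-S(E_2)+S(E_1)\Big|\le Cw\sqrt{\varepsilon/\kappa}+CN^{1-1/(d+2)}. \tag{2}$$

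The condition for (2) involves only the observed histogram. Since all $T$ are covered at once, the run may be stopped as soon as the histogram is flat enough.

Non-uniform sampling is known to bias BHM [6]. The rigorous results on related estimators that we know of either let $t\to\infty$ at fixed $N$ [7], or assume that equilibrium samples are supplied [8,9]. Slowly mixing chains are known to reach locally stationary distributions [10], from which the couplings can be learned [11]. That alone does not show that the measured temperature is the equilibrium one for the measured energy.

Our proof descends from Holley's free energy argument for canonical dynamics [12] and from the entropy method of Guo, Papanicolaou and Varadhan [13]. The obstacle is that an arbitrary weight $W$ defines no temperature. We therefore use a few of the system's own spins as a heat reservoir, much like Creutz's demon [14].

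For a distribution $\nu$ on states put $f=\sqrt{\nu/\pi}$ and
$$\mathcal D(\nu)=\frac1N\sum_{x\sim x'}\pi(x)\,[f(x)-f(x')]^2,$$
summed over ordered pairs. Admissibility gives
$$\mathcal E(\nu):=\langle f,(1-P)f\rangle_\pi\ge\tfrac p2\,\mathcal D(\nu),\qquad \pi(x)\le C\pi(x')\ \text{ for }x\sim x'.$$

A family of $n$ *switches* is a set of $n$ sites $j$ with disjoint cubes $\Lambda_j$. Let $k^+(x)$ and $k^-(x)$ be the numbers of these cubes that are on and off. Call $x$ *good* if both numbers are at least $\alpha n$.

**Lemma 1.** *There is a constant $\alpha>0$ such that, for every family of switches and every $\nu$,*
$$\nu(\text{not good})\le C\,2^{-\alpha n}+C(N/n)\,\mathcal D(\nu).$$

*Proof.* We may assume $\alpha n\ge1$ and $\alpha\le1/4$. If switch $j$ is not on, let $x^j$ be $x$ with $\Lambda_j$ overwritten by the on configuration. Put $\nu_k=\nu(k^+=k)$ and
$$R_k=\sum_{x:\,k^+(x)=k}\ \sum_{j\text{ not on}}\pi(x)\,[f(x)-f(x^j)]^2 .$$
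An overwriting consists of $O(1)$ single-spin changes, and each such change occurs in $O(1)$ overwritings. Thus $\sum_kR_k\le CN\mathcal D$.

A state with $k^+=k+1$ equals $x^j$ for at most $C(k+1)$ pairs $(x,j)$. Using $f(x)^2\le2f(x^j)^2+2[f(x)-f(x^j)]^2$, we get for $k<2\alpha n$
$$\tfrac n2\,\nu_k\le C(k+1)\,\nu_{k+1}+2R_k .$$
For small $\alpha$ this gives $\nu_k\le\nu_{k+1}/2+4R_k/n$. Iterating up to $\lceil2\alpha n\rceil$ and summing over $k<\alpha n$ yields
$$\nu(k^+<\alpha n)\le2\cdot2^{-\alpha n}+\frac8n\sum_kR_k.$$
The same argument applies to $k^-$. ∎

Let $\nu(E)$ be the probability of level $E$, let $\nu_E$ be $\nu$ conditioned on that level, and let $H$ denote Shannon entropy. The next lemma replaces the assumption of uniformity.

**Lemma 2.** *For every $\nu$ and every integer $1\le\ell\le N^{1/(d+2)}$,*
$$\sum_E\nu(E)\,[\Phi(E)-H(\nu_E)]\le N\Big[\frac C\ell+e^{C\ell^{d-1}}\mathcal D(\nu)\Big]. \tag{3}$$

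*Proof.* The left side is at most $N\ln q$, so we may assume that $\ell$ exceeds a large constant.

*Step 1: cells and reservoir.* Choose $n=\lceil N/\ell\rceil$ switches. Divide the lattice into boxes with sides between $\ell$ and $2\ell$. From each box delete a boundary layer of width $2r$ and the cubes of the switches. Call the remaining sets *cells*. Only $O(N/\ell)$ sites lie outside the cells. No term $e_i$ involves two cells, or a cell and the centre of a switch.

Let $y=(y_a)$ list the configurations of the cells. Let $z$ record all other spins, except that for a switch which is on or off it does not record which of the two holds. Then $z$ determines $m=k^++k^-$, and
$$E(x)=\mathcal H_0(z)+k^++\sum_a\mathcal H_a(y_a).$$
Here $\mathcal H_a$, which also depends on $z$, is the sum of the terms involving cell $a$.

The states with given $\xi=(z,y,E)$ form a *class*. It has $\binom m{k^+}$ members, all of equal weight under $\pi$. Let $F(\xi)=\sqrt{\nu(\xi)/\pi(\xi)}$, which is the root mean square of $f$ over the class.

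*Step 2: changing a cell at fixed energy.* Call a class *fair* if $k^\pm\ge\alpha n/2$. We claim that
$$\sum_{(z,y,E)\text{ fair}}\ \sum_{y'\sim y}\pi(z,y,E)\,[F(z,y,E)-F(z,y',E)]^2\le C\ell N\mathcal D. \tag{4}$$

If a random pair $(x,x')$ has uniform marginals on classes $\xi$ and $\xi'$, Minkowski's inequality bounds $[F(\xi)-F(\xi')]^2$ by the mean of $[f(x)-f(x')]^2$. We apply this to two kinds of step.

* A *spin step* changes one cell spin at fixed $k^+$. This is a bijection between two classes. The sum of $\pi(\xi)[F(\xi)-F(\xi')]^2$ over all spin steps is therefore at most $N\mathcal D$.
* A *reservoir step* changes $k^+$ by one at fixed $y$. Toggling a uniformly chosen off switch, or a uniformly chosen on switch, maps the uniform law on $\xi$ to the uniform law on $\xi'$. The corresponding sum over reservoir steps from classes with $k^\pm\ge\alpha n/4$ is therefore at most $4N\mathcal D/(\alpha n)$.

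If $y\to y'$ changes the energy by $\Delta=O(1)$, we go from $(z,y,E)$ to $(z,y',E)$ by $|\Delta|$ reservoir steps and then one spin step. Along this path $k^\pm\ge\alpha n/4$, and the weight of the class changes by a bounded factor. Each spin step is used by at most one path, and each reservoir step by $O(N)$ paths. Since $N/n\le\ell$, the Cauchy–Schwarz inequality gives (4).

*Step 3: one cell.* Let $\omega_a$ consist of $z$, $E$ and the configurations of all cells other than $a$. Call a value $\omega$ of $\omega_a$ *good* if it is compatible with some good state $x$. Let $\pi_\omega$ and $\nu_\omega$ be the conditional laws of $y_a$.

Changing $y_a$ at fixed good $\omega$ changes $k^+$ by $O(\ell^d)$. This is below $\alpha n/2$, because $n\ge\ell^{d+1}$. Hence every $y_a$ is possible and gives a fair class. Moreover $\pi_\omega(y_a)\propto\binom m{k^+}$, in which **the weight $W$ no longer appears**.

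Put $b(x)=\ln[k^-(x)/k^+(x)]$, so that $|b(x)|\le\ln(1/\alpha)$. Over the relevant range of $k$, the increments of $\ln\binom mk$ equal $b(x)+O(\ell^d/n)$. As $\ell^{2d}/n\le\ell^{d-1}$, we obtain
$$-\ln\pi_\omega(y_a)=b(x)\,\mathcal H_a(y_a)+\ln Z_a(b(x))+O(\ell^{d-1}), \tag{5}$$
where $Z_a(b)=\sum_{y_a}e^{-b\mathcal H_a(y_a)}$.

We now use the canonical path argument [15,16]. Join two cell configurations $y_a,y_a'$ by changing their spins in lexicographic order. For an intermediate configuration $u$, let $u^*$ make the opposite choice between $y_a$ and $y_a'$ at every site. Only $O(\ell^{d-1})$ terms involve both treated and untreated sites, so (5) gives
$$\pi_\omega(y_a)\pi_\omega(y_a')\le e^{C\ell^{d-1}}\pi_\omega(u)\pi_\omega(u^*).$$
A step of the path, together with $u^*$, determines both endpoints. By Cauchy–Schwarz along each path,
$$\operatorname{Var}_{\pi_\omega}F\le e^{C\ell^{d-1}}\sum_{u\sim u'}\pi_\omega(u)\,[F(u)-F(u')]^2 .$$

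For any positive distribution $\rho$ on a finite set, $\rho\big(F^2\ln[F^2/\rho(F^2)]\big)\le[2+\ln(1/\min\rho)]\operatorname{Var}_\rho F$; this follows from Theorem A.1 of [17]. For $\rho=\pi_\omega$ the prefactor is $O(\ell^d)$, and the left side multiplied by $\pi(\omega)$ is $\nu(\omega)\,\mathrm{KL}(\nu_\omega\|\pi_\omega)$, where KL is relative entropy. With (4), this gives
$$\sum_a\ \sum_{\omega\text{ good}}\nu(\omega)\,\mathrm{KL}(\nu_\omega\|\pi_\omega)\le e^{C\ell^{d-1}}N\mathcal D. \tag{6}$$

*Step 4: adding the cells.* By the chain rule, and because conditioning lowers entropy,
$$\sum_E\nu(E)H(\nu_E)\ge H(y\,|\,z,E)\ge\sum_aH(y_a\,|\,\omega_a).$$
Keep only the good $\omega$, and write $H(\nu_\omega)=\nu_\omega(-\ln\pi_\omega)-\mathrm{KL}(\nu_\omega\|\pi_\omega)$. Since $-\ln\pi_\omega\ge0$, we may restrict its average further to good states $x$.

For a good state, (5) holds with **the same** $b=b(x)$ in every cell. Only $O(N/\ell)$ sites lie outside the cells, so
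$$\sum_a\mathcal H_a=E+O(N/\ell),\qquad\sum_a\ln Z_a(b)=\ln Z(b)+O(N/\ell).$$
There are at most $N/\ell^d$ cells. The sum of (5) over $a$ is therefore at least $\Phi(E)-CN/\ell$. Thus the left side of (3) is at most
$$CN/\ell+e^{C\ell^{d-1}}N\mathcal D+N\ln q\cdot\nu(\text{not good}),$$
and Lemma 1 completes the proof. ∎

We next turn this entropy bound into a bound on the BHM quantities. With $\beta=\beta(E(x))$, define
$$\varphi(x)=\frac{U(x)-e^{\beta}D(x)}{N(1+e^{\beta})},$$
and put $\varphi=0$ on the lowest and highest levels.

Let $\varphi_b$ be the same expression with a fixed $b$ in place of $\beta$. Then $N\varphi_b$ is a sum of one contribution per site, each bounded by $q$. Under $\mu_b$ each contribution has mean zero given the other spins, by detailed balance.

Colour the sites with $O(1)$ colours so that sites of equal colour are more than $2r$ apart. The contributions of one colour are independent given the spins of the other colours. Hoeffding's inequality for each colour and convexity then give, uniformly in $b$,
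$$\mu_b\big(e^{cN\varphi_b^2}\big)\le2. \tag{7}$$
Now $\mathrm{KL}(\nu_E\|\mu_{\beta(E)})=\Phi(E)-H(\nu_E)$. The inequality $\nu(\psi)\le\mathrm{KL}(\nu\|\mu)+\ln\mu(e^\psi)$ therefore yields
$$cN\,\nu_E(\varphi^2)\le\Phi(E)-H(\nu_E)+\ln2 .$$

Also $D\ge k^+$ and $U\ge k^-$. Lemma 1, with $n$ proportional to $N$, thus provides a constant $\alpha'>0$ with $\nu(\min(U,D)<\alpha'N)\le C2^{-cN}+C\mathcal D$. Define the bounded function
$$G=\varphi^2+\mathbf 1[\min(U,D)<\alpha'N].$$
By Lemma 2 there is a constant $C_1$ such that
$$\nu(G)\le\frac{C_1}\ell+e^{C_1\ell^{d-1}}\mathcal E(\nu)\qquad\text{for all }\nu\text{ and }1\le\ell\le N^{1/(d+2)}. \tag{8}$$

To pass to a single trajectory we use the standard Feynman–Kac bound [18], in discrete time.

**Lemma 3.** *If $|\psi|\le C$ and $\nu(\psi)\le\mathcal E(\nu)$ for all $\nu$, then $\mathbb E\exp\sum_{s=1}^T\psi(X_s)\le e^{CN}$ for every $T$ and every initial state.*

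*Proof.* The matrix $A=e^{\psi/2}Pe^{\psi/2}$ is self-adjoint in $L^2(\pi)$ and has nonnegative entries. Its norm is therefore its Rayleigh quotient at some nonnegative vector, which we write as $e^{-\psi/2}f$ with $\nu=f^2\pi$ a distribution. This quotient is $[1-\mathcal E(\nu)]/\nu(e^{-\psi})$. It is at most $1$, because $\nu(e^{-\psi})\ge1-\nu(\psi)\ge1-\mathcal E(\nu)$.

Starting from $x$, the expectation equals $e^{-\psi(x)/2}(A^Te^{\psi/2})(x)\le e^{C}\pi(x)^{-1/2}$. Finally, $\pi(x)\ge e^{-CN}$. ∎

The last lemma is a form of the equivalence of ensembles [19].

**Lemma 4.** *For $E\in\mathcal I$, $\ 0\le\Phi(E)-S(E)\le CN^{1-1/(d+2)}$.*

*Proof.* Divide the lattice into boxes as before, with $\ell=\lfloor N^{1/(d+2)}\rfloor$. Let $\tilde\mu$ be the product of the marginals of $\mu_{\beta(E)}$ on the boxes. Its entropy is at least $H(\mu_{\beta(E)})=\Phi(E)$, and its mean energy is $E+O(N/\ell)$.

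Choose $n=\lceil C_2N/\ell\rceil$ switches whose cubes lie inside boxes. All single-spin conditional probabilities of $\mu_{\beta(E)}$ are bounded below, so $k^+$ and $k^-$ have means at least $cn$.

The quantities $k^\pm$, $-\ln\tilde\mu(x)$ and the energy internal to the boxes are sums of independent contributions of size $O(\ell^d)$. Their variances are $O(N\ell^d)=O(N^2/\ell^2)$. By Chebyshev's inequality, with $\tilde\mu$-probability at least $1/2$,
$$\tilde\mu(x)\le e^{-\Phi(E)+CN/\ell},\qquad|E(x)-E|\le CN/\ell,\qquad k^\pm\ge cn-CN/\ell,$$
where $C$ does not depend on $C_2$. For large $C_2$, each such state can be brought to level $E$ by toggling switches. At most $2^n$ states lead to the same result, so $g(E)\ge2^{-n-1}e^{\Phi(E)-CN/\ell}$. ∎

*Proof of Theorem 1.* Apply Lemma 3 to $\psi=e^{-C_1\ell^{d-1}}(G-C_1/\ell)$. By Markov's inequality, the bound
$$\frac1T\sum_{s=1}^TG(X_s)\le\frac{2C_1}\ell+\frac{C_3}t\,e^{C_1\ell^{d-1}} \tag{9}$$
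fails with probability at most $\exp[(C-C_3)N-C_1Te^{-C_1\ell^{d-1}}/\ell]$. For large $C_3$, these probabilities sum to less than $e^{-N}$ over all $T$ and all $\ell\le N^{1/(d+2)}$.

Take the largest such $\ell$ with $e^{C_1\ell^{d-1}}\le\sqrt t$. Then the time average of $G$ is at most $C\varepsilon$. If no such $\ell$ exists, $\varepsilon$ is bounded below and the same bound is trivial.

Let $\bar G$ be the average of $G$ over the visits to a level $E\in\mathcal I$. If $\bar G\le1/2$, then $\bar D\ge\alpha'N/2$, and so $|\bar U/\bar D-e^{\beta(E)}|\le C\sqrt{\bar G}$. The cut-off logarithm is Lipschitz, which gives $[\hat\beta(E)-\beta(E)]^2\le C\bar G$. If $\bar G>1/2$, this holds because $|\hat\beta-\beta|\le2B$. Summing over levels with weights $V(E)/T$ proves (1).

Under the histogram condition, (1) and Cauchy–Schwarz give $\sum_{E_1\le E<E_2}|\hat\beta-\beta|\le Cw\sqrt{\varepsilon/\kappa}$. Since $\beta=\Phi'$ is monotone, $\sum_{E_1\le E<E_2}\beta(E)$ differs from $\Phi(E_2)-\Phi(E_1)$ by at most $2B$. Lemma 4 then gives (2). ∎

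### *Second result*

A multicanonical run may take very long to cover the spectrum. As [1] stresses, however, BHM does not need the relative numbers of visits to different levels. We may therefore hold separate runs near a few chosen levels.

**Theorem 2.** *Let $0<\eta<1/2$ and $N\ge C\eta^{-2(d+2)}$. Choose $K\le C/\eta$ levels $E_1<\dots<E_K$ in $\mathcal I$, with gaps at most $\eta N$. For each $j$, run Metropolis dynamics with $W(E)=(B+1)|E-E_j|$, from any state, for $t=\lceil\exp(C\eta^{-2(d-1)})\rceil$ sweeps. Let $\hat\beta_j$ be the value of $\hat\beta(E_j)$ from that run.*

*With probability at least $1-2Ke^{-N}$, we have $|\hat\beta_j-\beta(E_j)|\le\eta$ for all $j$. If $\hat\beta_j$ is used for all levels in $[E_j,E_{j+1})$, summation gives every difference $S(E)-S(E')$ in $[E_1,E_K]$ with error at most $C\eta N$.*

The total number of spin updates is at most $N\exp(C\eta^{-2(d-1)})$.

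*Proof.* We show that run $j$ spends a fixed fraction of its time exactly on level $E_j$. Consider the pairs $x\sim x'$ with $E(x')=E(x)+1>E_j$, for which $\pi(x')=e^{-B-1}\pi(x)$. Multiply $f(x')^2\le2f(x)^2+2[f(x)-f(x')]^2$ by $\pi(x')$ and sum over these pairs. For every $\nu$ this gives
$$\nu(D\,\mathbf 1_{E>E_j})\le2e^{-B-1}\,\nu(U\,\mathbf 1_{E\ge E_j})+2N\mathcal D .$$
Above $E_j$ we have $\beta(E)\le B$, and hence $U\le e^BD+CN|\varphi|$. On the highest level this holds because $U=0$. Since $2/e<1$,
$$\nu(D\,\mathbf 1_{E>E_j})\le CN\,[\nu(E_j)+\nu(|\varphi|)+\mathcal D].$$
In the same way, the right side bounds $\nu(U\,\mathbf 1_{E<E_j})$.

The probability that $U$ or $D$ is below $\alpha'N$ is at most $\nu(G)$. Adding the probabilities of $E>E_j$, $E<E_j$ and $E=E_j$, we get
$$1\le C\big[\nu(E_j)+\sqrt{\nu(G)}+\nu(G)+\mathcal E(\nu)\big].$$
Use $C\sqrt{\nu(G)}\le\frac12+\frac12C^2\nu(G)$, and then (8) with $\ell$ a large constant. The result is $c\le\nu(E_j)+C\mathcal E(\nu)$ for all $\nu$.

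Lemma 3, applied to $\psi=(c-\mathbf 1_{E=E_j})/C$, shows that $V(E_j)\ge cT-CN\ge cT/2$ with probability at least $1-e^{-N}$. By (1), $|\hat\beta_j-\beta(E_j)|\le C\sqrt\varepsilon$. This is at most $\eta$ for the stated $t$ and $N$.

For $E_j\le E<E_{j+1}$, monotonicity gives $|\hat\beta_j-\beta(E)|\le\eta+\beta(E_j)-\beta(E_{j+1})$. The sum over all levels is at most $C\eta N+2B\eta N$. We pass from $\beta$ to $S$ by Lemma 4, as before. ∎

We do not claim that this is the fastest route to the entropy per spin. Exact summation over boxes of side $1/\eta$ also takes linear time, with a better dependence on $\eta$. The point is that BHM, with ordinary single-spin updates, needs no equilibrium to succeed.

### *Third result*

The evidence cited in [1] against systematic deviations is that the error decays like the inverse square root of the run length, at fixed system size. No power law of this kind can hold uniformly over sizes and models.

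**Theorem 3.** *Fix $d\ge2$. There are values of $q,r,J,B,p$ and a constant $c>0$ with the following property. For every large $t$ there are arbitrarily large $N$, a Hamiltonian, an admissible chain and an initial state such that, with probability at least $1/2$, every level visited in the first $t$ sweeps lies in $\mathcal I$ and satisfies*
$$\hat\beta(E)-\beta(E)\ge c\,(\ln t)^{-1/(2d-2)} .$$

Thus the term $(\ln t)^{-1/(d-1)}$ in (1) cannot be improved.

The mechanism is the metastability of a ferromagnet in a weak field $h$, whose lifetime is exponential in $h^{-(d-1)}$ [20]. We arrange that the effective field **touches zero quadratically** as the temperature varies. A field of order $1/\ell$ then goes with a temperature error of order $1/\sqrt\ell$.

*Proof. Step 1: the model.* Each site carries $\sigma=\pm1$, $\tau\in\{1,\dots,9\}$ and $\chi\in\{0,1\}$, so $q=36$. The variable $\chi$ has energy $\chi$ and supplies the off and on configurations. The energy of $\tau$ depends on $\sigma$:

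* if $\sigma=+1$, one value of $\tau$ has energy 0 and eight have energy 2;
* if $\sigma=-1$, five values have energy 1 and four have energy 3.

Tile the lattice by cubes of side $\ell$ and volume $v=\ell^d$. Nearest neighbours in the same cube with opposite $\sigma$ cost a large integer energy $J_0$. Different cubes do not interact. We take $r=B=1$.

With $\lambda=e^{-b}$, summing over $\tau$ gives the weights $\Gamma_+=1+8\lambda^2$ and $\Gamma_-=5\lambda+4\lambda^3$. Their difference is $(1-\lambda)(1-2\lambda)^2$. Near $b_0=\ln2$, the spins $\sigma$ therefore feel the field
$$h(b)=\tfrac12\ln\frac{\Gamma_+}{\Gamma_-}=\frac{(b-b_0)^2}{12}+O(|b-b_0|^3),\qquad h\ge0 .$$
The partition function of one cube is $Y(b)=e^{\Psi(b)}\langle e^{hM}\rangle_0$, where $M=\sum\sigma$ and
$$\Psi(b)=v\ln(1+\lambda)+\tfrac v2\ln(\Gamma_+\Gamma_-)+\ln Z_0(bJ_0).$$
Here $Z_0$ and $\langle\cdot\rangle_0$ refer to the zero-field Ising model in the cube, with weight $e^{-bJ_0}$ per unsatisfied bond.

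*Step 2: two low-temperature estimates.* A set of bonds is the unsatisfied set of some $\sigma$ exactly when it meets every plaquette an even number of times. Call two bonds adjacent if they share a plaquette. The connected components of such a set, called contours, have the same property. Hence $Z_0/2$ is the partition function of a gas of non-adjacent contours $\gamma$ with weights $e^{-bJ_0|\gamma|}$. At most $C_d^{\,n}$ contours of size $n$ contain a given bond.

For large $J_0$ and complex $|b-b_0|\le1/2$, the weights satisfy the Kotecký–Preiss condition [21]: the sum of $|e^{-bJ_0|\gamma'|}|\,e^{|\gamma'|}$ over contours $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$. Their theorem makes $\ln Z_0$ analytic there, with modulus at most a dimensional constant times $v$. By Cauchy's estimate,
$$|\Psi''(b)|\le C_0v\qquad\text{for real }|b-b_0|\le1/4, \tag{10}$$
with $C_0$ **independent of** $J_0$. Fix $\theta=\min(1/2,\,1/(48C_0))$ and $\rho=\theta/5$.

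Each contour $\gamma$ is the edge boundary of a set of $n_\gamma\le v/2$ sites. The isoperimetric inequality for a cube [22] gives $|\gamma|\ge n_\gamma^{1-1/d}$. Hence $n_\gamma\le\ell|\gamma|$ and $n_\gamma\le|\gamma|^2$.

The number of minority spins is at most $\sum n_\gamma$, summed over the contours present. A given family of contours is present with probability at most the product of its weights. For large $J_0$ it follows that
$$\Big\langle e^{\sum n_\gamma/\ell}\Big\rangle_0\le\exp\Big(\frac1\ell\sum_{\text{all }\gamma}|\gamma|^2e^{-(bJ_0-1)|\gamma|}\Big)\le e^{\rho\ell^{d-1}/2}.$$
Fix such a $J_0$. For large $\ell$, Markov's inequality gives
$$\mathbb P_0(\text{at least }\rho v-1\text{ minority spins})\le2e^{-\rho\ell^{d-1}/2}. \tag{11}$$

Define the *minus phase* of a cube by requiring at most $\rho v$ plus spins, and let $Y_-$ be the partition function restricted to it. By (11) and symmetry, this phase and its mirror image each have zero-field probability at least $1/3$. Therefore
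$$\begin{aligned}-hv-\ln3&\le\ln Y_--\Psi\le-(1-2\rho)hv,\\ (1-2\rho)hv-\ln3&\le\ln Y-\Psi\le hv.\end{aligned} \tag{12}$$

*Step 3: the metastable energy.* Put $\delta=\sqrt{\rho/\ell}$, $b_1=b_0+\delta$ and $u=\theta\delta$. Let $e_-$ be the mean energy of a cube in the minus phase at $b_1$, and let $e(b)$ be its equilibrium mean energy. By convexity of $\ln Y_-$ and $\ln Y$,
$$e_-\ge\frac{\ln Y_-(b_1)-\ln Y_-(b_1+u)}u,\qquad e(b_1-u)\le\frac{\ln Y(b_1-2u)-\ln Y(b_1-u)}u .$$
Inserting (10) and (12), we find
$$e_--e(b_1-u)\ge\frac{v\delta}{12\theta}\big[4\theta-2\theta^2-4\rho(1+\theta^2)-O(\delta)\big]-2C_0\theta v\delta-\frac{2\ln3}u .$$
The bracket is at least $2\theta-O(\delta)$, and $v\delta^2=\rho\ell^{d-1}$ tends to infinity. For large $\ell$, then,
$$e_--e(b_1-u)\ge v\delta/12. \tag{13}$$

The difference quotient of $\ln Y_-$ on $[b_1-u,b_1]$ similarly gives $e_-\le e(b_0)+O(v\delta)$, since $e(b_0)=-\Psi'(b_0)$. The variables $\chi$ alone ensure that $e(0)\ge e(b_0)+v/6$. Consequently, for large $\ell$,
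$$|E-Ne_-/v|\le2N/\ell\quad\text{implies}\quad0\le\beta(E)\le b_1-\theta\delta. \tag{14}$$

*Step 4: the run.* Use Metropolis dynamics with $W(E)=b_1E$, and start the cubes independently in the minus phase at $b_1$. Call a minus-phase state *marginal* if it has more than $\rho v-1$ plus spins. Since $2h(b_1)v\le\rho\ell^{d-1}/5$ for large $\ell$, (11) shows that a cube is marginal with probability at most
$$6\,e^{2h(b_1)v-\rho\ell^{d-1}/2}\le e^{-\rho\ell^{d-1}/4}.$$
Choose $\ell=\lceil(8\rho^{-1}\ln t)^{1/(d-1)}\rceil$, so that this probability is at most $t^{-2}$.

Let $X'_s$ use the same random numbers as $X_s$, but reject every exit from the minus phase. This chain is stationary. The two chains agree in each cube until an exit is attempted there. The expected number of attempted exits in $tN$ steps is at most $N/t$. With probability at least $3/4$, the values of $E$, $U$ and $D$ in the two chains thus differ by at most $CvN/t\le N/\ell$ throughout the run.

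At each time the cubes of $X'_s$ are independent. In each cube, $D$ has mean at least $v/4$, owing to $\chi$. The mean of $U-e^{b_1}D$ is $O(v/t^2)$, because moves within the phase cancel by detailed balance and only marginal states allow an exit.

Now take $N$ large, with $t$ fixed. By Hoeffding's inequality and a union bound over the $tN$ steps, $E$, $U$ and $D$ in $X'_s$ stay within $N/\ell$ of their means with probability at least $3/4$. So, with probability at least $1/2$, every state visited by $X_s$ satisfies
$$|E-Ne_-/v|\le2N/\ell,\qquad|U-e^{b_1}D|\le CN/\ell,\qquad D\ge N/5 .$$
Then $\hat\beta(E)=b_1+O(1/\ell)$ on every visited level. By (14) these levels lie in $\mathcal I$, and $\hat\beta(E)-\beta(E)\ge\theta\delta/2$. Since $\delta$ is of order $(\ln t)^{-1/(2d-2)}$, this is the stated bound. It holds with probability at least $1/2$ for a random initial state, hence also for some fixed one. ∎

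In this example every visited state has $\varphi\ge c\delta$. By (7) and Lemma 4, such states make up a fraction at most $e^{-c\delta^2N}$ of their level when $N$ is large. The run is thus confined to an exponentially small part of each level, and Theorem 1 still bounds its error, sharply up to a constant factor. Whether the same exponent is optimal for the summed entropy in (2) remains open.
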